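\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\title{On the structure of the group associated with weighted walks\\ in multidimensional orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted small-step walk in an orthant comes with a group $G$ of birational transformations. For positive weights and steps not contained in a half-space, Elvey Price, Humbert and Raschel proved that $G$ is a reflection group if it is finite, and listed the groups that occur in dimension two. We remove the finiteness assumption. First, $G$ always embeds in some $GL_N(\Z)$, and in each dimension only finitely many groups, finite or infinite, occur as the weights vary. Second, even for complex weights, $G$ either contains a non-abelian free group or is a product of reflection groups taken from an explicit and optimal list. For finite groups the half-space condition can be dropped too. Finally, we show that $G$ need not be a Coxeter group, and that the embedding can fail for steps contained in a half-space.
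\end{abstract}

\section{Introduction}

Take a finite set of steps $\cS\subset\Z^d$, each carrying a weight, and let $e(P,Q;n)$ be the total weight of the $n$-step walks from $P$ to $Q$ that stay in the orthant $\R_+^d$. One would like to compute these numbers, to estimate them for large $n$, and to decide whether their generating function is algebraic or D-finite. For small steps, much of the work on these problems goes through the \emph{group} $G$ of the model, which is generated by $d$ birational involutions. It originates in the study of random walks in the quarter plane \cite{FIM}, was brought into combinatorics in \cite{BMM}, and has been explored in dimensions three and four in \cite{BBKM,BHK}.

Most of what is known about the structure of $G$ concerns finite groups. Kauers and Yatchak \cite{KY} described the planar weighted models with groups of order $4$, $6$ and $8$, and found models of order $10$. Elvey Price, Humbert and Raschel \cite{EHR} showed that no other order occurs, and Dragovi\'c and Radnovi\'c \cite{DR} gave another proof. In arbitrary dimension, \cite{EHR} proves that a finite $G$ is isomorphic to the reflection group $H$ introduced in \cite{GHR}.

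Infinite groups are far more common, and less understood. By a computer search for relations among the unweighted three-dimensional models, Kauers and Wang \cite{KW} obtained twelve candidate presentations, which are conjectural for most models. With weights there is a continuum of models, and each word in the generators imposes its own algebraic condition on the weights. It is therefore not clear that only finitely many groups occur, nor that $G$ is a group of matrices. We prove both statements in every dimension, and we examine how far the link with reflection groups extends.

\section{Main results}

A model is given by a step-set $\cS\subset\{-1,0,1\}^d$ and non-zero weights $w(s)$, or equivalently by its inventory
\[
 \chi(x_1,\ldots,x_d)=\sum_{s\in\cS}w(s)x^s .
\]
The weights will be positive or complex, as specified in each statement. We use the same non-degeneracy condition as \cite{EHR}:
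\begin{itemize}
\item[(H1)] There is no $v\in\R^d\setminus\{0\}$ such that $\langle s,v\rangle\geq0$ for all $s\in\cS$.
\end{itemize}

\subsection{The combinatorial group}

For each $i$, write $\chi=x_iA_i+B_i+C_i/x_i$, where $A_i,B_i,C_i$ do not involve $x_i$. We always assume that $A_iC_i\neq0$, which is automatic under (H1). Put $f_i=C_i/A_i$. The involution $\varphi_i$ replaces $x_i$ by $f_i/x_i$ and leaves the other variables unchanged. It preserves $\chi$, and
\[
 G=\langle\varphi_1,\ldots,\varphi_d\rangle .
\]
Two models have the same \emph{marked group} if their generators satisfy exactly the same relations. For $I\subset\{1,\ldots,d\}$ we set $G_I=\langle\varphi_i:i\in I\rangle$.

\subsection{A finite list of groups in every dimension}

Assume (H1) and positive weights. Then $\chi$ has a unique critical point in $(0,\infty)^d$. This point is fixed by $G$, and the Jacobian matrices there form a group isomorphic to the reflection group $H$, see \cite{GHR}. By \cite[Thm.~2]{EHR}, the morphism $G\to H$ is injective when $G$ is finite. It is not injective in general. For instance,
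\begin{equation}\label{eq:chi0}
 \chi_0(x,y)=\frac18\Bigl(2xy+\frac xy+\frac yx+\frac2x+\frac2y\Bigr)
\end{equation}
has zero drift and zero correlation, so that $H$ has order $4$, while $G$ is infinite by Lemma~\ref{lem:deg} below. Moreover, $H$ takes infinitely many values already for $d=2$. Our first result replaces $H$ by a representation that is always faithful and does not vary continuously.

\begin{thm}\label{thm:1}
Let $d\geq2$. For every model with positive weights satisfying {\rm(H1)}, there is an injective morphism $G\to GL_N(\Z)$ such that $N$ and the entries of the matrices of $\varphi_1,\ldots,\varphi_d$ are bounded in terms of $d$ alone. In particular, only finitely many marked groups, finite or infinite, occur in dimension $d$.
\end{thm}

For $d=2$, the last assertion is the boundedness of the order contained in \cite[Rem.~5.1]{HS} and \cite[Thm.~1]{EHR}. In general, it implies that there is a length $L(d)$ such that two models with the same relations of length at most $L(d)$ have the same relations of every length. Theorem~\ref{thm:1} also holds for complex weights, provided that $\cS$ generates the group $\Z^d$.

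The representation is an action on divisor classes. This is a standard tool in birational geometry, see for example \cite{CC}. The closest precedent is the work of Cantat and Oguiso \cite{CO}, who showed in this way that the $d$ involutions of a \emph{generic} hypersurface of degree $(2,\ldots,2)$ in $(\PP^1)^d$, $d\geq3$, generate a free product. The level sets of $\chi$ have this degree, but are in general singular. To handle them we use divisors of the kind that appear in the theory of mutations \cite{ACGK,GHK}.

\subsection{Reflection groups and free subgroups}

Define the \emph{graph of the model} on $\{1,\ldots,d\}$ by joining $i$ and $j$ when $\varphi_i$ and $\varphi_j$ do not commute.

\begin{thm}\label{thm:2}
Consider a model with complex weights.
\begin{itemize}
\item[\rm(i)] If {\rm(H1)} fails, then $G$ is infinite.
\item[\rm(ii)] If {\rm(H1)} holds, then $G$ is the direct product of the groups $G_I$, where $I$ runs over the connected components of the graph, and each $G_I$ satisfies one of the following:
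\begin{itemize}
\item[\rm(a)] $G_I$ is a finite reflection group of rank $|I|$, of Coxeter type $\mathsf A_n$, $\mathsf B_n$, $\mathsf D_n$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf I_2(5)$, in which the $\varphi_i$ are reflections;
\item[\rm(b)] $|I|=2$ and $G_I$ is the infinite dihedral group;
\item[\rm(c)] $G_I$ contains a non-abelian free group.
\end{itemize}
\item[\rm(iii)] Every direct product of groups listed in {\rm(a)} and {\rm(b)} is the group of a model with positive weights satisfying {\rm(H1)}.
\end{itemize}
\end{thm}

This strengthens the reflection property of \cite{EHR} in two ways. A finite $G$ is a reflection group of rank $d$ with no assumption on the steps or on the signs of the weights, although the positive critical point used in \cite{EHR} is then unavailable. Under (H1), finiteness can be weakened to the absence of free subgroups, for instance to amenability, and $G$ is still a Coxeter group of rank $d$. For $d=2$ we recover the orders $4,6,8,10$, now for complex weights and without computer algebra.

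\subsection{Two counterexamples}

Theorem~\ref{thm:2} suggests that $G$ might always be a Coxeter group. One may also ask whether (H1) is needed in Theorem~\ref{thm:1}. Our last result settles both points.

\begin{thm}\label{thm:3}
\begin{itemize}
\item[\rm(i)] The model $\chi=\frac15\bigl(x+\frac xy+\frac{yz}x+\frac zx+\frac1z\bigr)$ satisfies {\rm(H1)}. Its group has the presentation
\begin{equation}\label{eq:G11}
 \langle a,b,c\mid a^2,\ b^2,\ c^2,\ (ac)^3,\ (ab)^4,\ (babc)^2\rangle
\end{equation}
and is not isomorphic to any Coxeter group.
\item[\rm(ii)] The model $\chi(x,y,z)=\chi_0(xz,y)$ does not satisfy {\rm(H1)}. Its group is solvable, is not virtually abelian, and embeds in no $GL_N(\Z)$.
\end{itemize}
\end{thm}

The presentation \eqref{eq:G11} is the candidate $G_{11}$ of \cite{KW}; we prove that it is complete for this model. We do not obtain an explicit list of the groups in case (c), and we do not know whether the number of groups in each dimension remains finite without (H1).

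\section{Proof of Theorem~\ref{thm:1}}

Let $K=\C(x_1,\ldots,x_d)$, $\T=(\C^*)^d$ and $\Omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_d}{x_d}$. Each $\varphi_i$ fixes $\chi$ and changes the sign of $\Omega$. We use these two invariants to add finitely many divisors to $\T$ in a $G$-invariant way.

By a \emph{divisor} we mean a valuation $\nu:K^*\to\Z$ given by the order of vanishing along an irreducible hypersurface of a smooth variety with function field $K$. The group $G$ acts on divisors by $(g\nu)(h)=\nu(h\circ g)$, and it preserves the log discrepancy $\ld(\nu)=1+\ord_\nu\Omega$. Three kinds of divisors will appear.
\begin{itemize}
\item The divisors $\ord_p$ \emph{of $\T$}, where $p$ is an irreducible Laurent polynomial.
\item For $u\in\R^d$, let $\val_u$ be the valuation with $\val_u(\sum c_sx^s)=\min\{\langle s,u\rangle:c_s\neq0\}$. If $u\in\Z^d$ is primitive, $\val_u$ is a divisor, called \emph{toric}.
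\item For $u$ primitive, choose monomial coordinates $z,y_1,\ldots,y_{d-1}$ on $\T$ with $\val_u(z)=1$ and $\val_u(y_j)=0$. For an irreducible Laurent polynomial $p(y)$ and an integer $k\geq1$, set
\[
 \nu_{u,p,k}\Bigl(\sum_jz^jh_j(y)\Bigr)=\min_j\,(kj+\ord_ph_j).
\]
\end{itemize}

We need the following standard fact \cite[Sec.~5]{JM}. Suppose that a divisor $\nu$ has centre $Z$ on a smooth variety. Let $z_1,\ldots,z_c$ be a regular system of parameters at the generic point of $Z$, and let $\omega$ generate the canonical bundle there. Then
\begin{equation}\label{eq:JM}
 1+\ord_\nu\omega\geq\nu(z_1)+\cdots+\nu(z_c),
\end{equation}
with equality if and only if $\nu$ is a monomial valuation in $z_1,\ldots,z_c$.

\begin{lem}\label{lem:ld}
Every divisor satisfies $\ld(\nu)\geq0$, with equality if and only if it is toric. If $\ld(\nu)=1$, then $\nu$ is a divisor of $\T$ or one of the $\nu_{u,p,k}$.
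\end{lem}

\begin{proof}
Let $v=(\nu(x_1),\ldots,\nu(x_d))$. If $v=0$, then $\nu$ has a centre on $\T$, of codimension $c\geq1$. By \eqref{eq:JM} we have $\ld(\nu)\geq c$, and $c=1$ means that $\nu$ is a divisor of $\T$.

Otherwise write $v=ku$ with $u$ primitive and $k\geq1$. In the coordinates $(z,y)$, the divisor $\nu$ has a centre on $\C\times(\C^*)^{d-1}$, contained in $\{z=0\}$. Take parameters $z,p_1(y),\ldots,p_{c-1}(y)$ and $\omega=z\Omega$. Then \eqref{eq:JM} gives $\ld(\nu)\geq\sum_j\nu(p_j)\geq c-1$. If $c=1$, then $\nu=\val_u$ and $\ld(\nu)=0$. If $c\geq2$, then $\ld(\nu)\geq1$. Equality forces $c=2$, $\nu(p_1)=1$ and equality in \eqref{eq:JM}. Choosing $p_1$ irreducible, we get $\nu=\nu_{u,p_1,k}$.
\end{proof}

Consider the $G$-invariant set
\[
 \cD=\{\nu:\ld(\nu)=1,\ \nu(\chi)\geq0\}\cup\{\nu:\ld(\nu)=0,\ \nu(\chi)\geq-2\}.
\]
It contains all the divisors of $\T$. Let $\cB$ be the set of its other elements. The set $\cB$ contains $\val_u$ for $u=\pm e_i$ and $u=\pm e_i\pm e_j$ ($i\neq j$), where $(e_i)$ is the canonical basis.

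\begin{lem}\label{lem:finite}
Under {\rm(H1)}, the set $\Pi=\{u\in\Z^d:\langle s,u\rangle\geq-2\text{ for all }s\in\cS\}$ is finite. Every element of $\cB$ is of the form $\val_u$ or $\nu_{u,p,k}$ with $u\in\Pi$ and $k\leq2$, and $|\cB|\leq(4d+1)|\Pi|$.
\end{lem}

\begin{proof}
By (H1) the polyhedron defining $\Pi$ is bounded. The assertion on toric elements is the definition of $\cD$. Let $\nu_{u,p,k}\in\cB$, and let $z^{-m}h(y)$ be the part of $\chi$ of lowest degree in $z$. Then $m\geq1$ by (H1), and $\nu_{u,p,k}(\chi)\geq0$ gives $\ord_ph\geq km$. Up to a monomial, $h$ is a polynomial of degree at most $2$ in each $x_i$. It thus has at most $2d$ irreducible factors, each of multiplicity at most $2$. Hence $km\leq2$, so $u\in\Pi$, and there are at most $4d$ pairs $(p,k)$ for each $u$.
\end{proof}

For $h\in K^*$, put $\Div(h)=\sum_{\nu\in\cD}\nu(h)\,\nu$, a finite sum. The group $G$ acts on
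\[
 \Lambda=\Z[\cD]\,/\,\Div(K^*).
\]
The ring of Laurent polynomials is factorial, and its units are the monomials. So the relations $\Div(p)=0$, for $p$ irreducible, eliminate the divisors of $\T$, and the remaining relations $\Div(x_i)=0$ eliminate the $\val_{e_i}$. Therefore $\Lambda$ is free, with basis $\cB\setminus\{\val_{e_1},\ldots,\val_{e_d}\}$.

\medskip\noindent\emph{The action is faithful.}
Suppose that $g$ acts trivially on $\Lambda$, and let $\nu\in\cB$. Then $g\nu-\nu=\Div(h)$ for some $h\in K^*$. This function has no pole on $\T$, so it is a Laurent polynomial. Moreover, $\val_u(h)\geq0$ for all the vectors $u=\pm e_i$, $\pm e_i\pm e_j$, with at most one exception. These vectors still generate $\R^d$ as a convex cone when any one of them is removed. Hence $h$ is constant, and $g\nu=\nu$.

Thus $g$ fixes $\cB$ pointwise, and consequently permutes the divisors of $\T$. So $x_i\circ g$ is a monomial. As $g$ fixes every $\val_{e_j}$, we have $x_i\circ g=c_ix_i$ with $c_i\in\C^*$. The invariance of $\chi$ gives $c^s=1$ for all $s\in\cS$. For positive weights, $G$ preserves $(0,\infty)^d$, so the $c_i$ are positive. Since $\cS$ spans $\R^d$, they all equal $1$, and $g=\Id$. For complex weights, the same conclusion holds if $\cS$ generates $\Z^d$.

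\medskip\noindent\emph{The matrices are bounded.}
The map $\varphi_i$ is an automorphism of $\T\setminus\{A_iC_i=0\}$, and permutes the divisors of this open set. Hence, for $\nu\in\cB$, either $\varphi_i\nu\in\cB$, or $\varphi_i\nu=\ord_q$ for an irreducible factor $q$ of $A_i$ or $C_i$. We may take for $q$ a polynomial of degree at most $2$ in each variable. In $\Lambda$ we have
\[
 \ord_q=-\sum_{\mu\in\cB}\mu(q)\,\mu,\qquad
 \val_{e_j}=-\sum_{\mu\in\cB,\ \mu\neq\val_{e_j}}\mu(x_j)\,\mu .
\]
Any non-zero polynomial $h$ of degree at most $2$ in each variable satisfies
\[
 |\val_u(h)|\leq2\|u\|_1,\qquad 0\leq\nu_{u,p,k}(h)-k\val_u(h)\leq2 .
\]
By Lemma~\ref{lem:finite}, the rank of $\Lambda$ and the entries of the matrix of $\varphi_i$ are therefore bounded in terms of $\cS$. There are finitely many step-sets in dimension $d$, so only finitely many $d$-tuples of matrices arise. Each of them determines the marked group. \qed

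\section{Proof of Theorem~\ref{thm:2}}

In this section the weights are complex. Adding a constant to $\chi$, or replacing a variable $x_i$ by $cx_i^{\pm1}$, changes neither the marked group nor the validity of (H1).

For $I\subset\{1,\ldots,d\}$, we may regard $\chi$ as an inventory in the variables $x_i$, $i\in I$, with weights in the field $\C(x_j:j\notin I)$. We call this model a \emph{slice}. Its group is $G_I$. Its step-set is the projection of $\cS$, which inherits (H1). A field of rational functions over $\C$ embeds in $\C$ as an abstract field, so our results on complex weights apply to slices, and also to weights in $\C(t)$. When the variables are named $x,y,z$, we write $f_x,A_x,\varphi_x$, and so on.

\subsection{Preliminaries}

\begin{proof}[Proof of Theorem~\ref{thm:2}\,{\rm(i)}]
We use the valuation method of \cite{BMM}. Suppose that $\langle s,v\rangle\geq0$ on $\cS$, with $v\neq0$. After passing to the slice given by the support of $v$, inverting variables and removing the constant term, we may assume that all the $v_i$ are positive and that $0\notin\cS$. Every step then has a coordinate equal to $1$.

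Let $u\in\R^d$ have $\mathbb Q$-linearly independent coordinates. The involution $\varphi_i$ sends $\val_u$ to $\val_{u'}$, where $u'_j=u_j$ for $j\neq i$ and $u'_i=\val_u(C_i)-\val_u(A_i)-u_i$. The coordinates of $u'$ are again independent. There is a unique step $s$ minimising $\langle s,u\rangle$. If $s_i=1$, then $\val_u(x_iA_i)<\val_u(C_i/x_i)$, that is, $u_i'>u_i$. So the sum of the coordinates has no maximum on the orbit of $u$, and $G$ is infinite.
\end{proof}

The next lemma is a variant of an argument of Kauers and Wang \cite[Sec.~3]{KW}.

\begin{lem}\label{lem:comm}
\begin{itemize}
\item[\rm(1)] If $h\in K$ is invariant under $\varphi_j$ and depends on $x_j$, then $h$ depends on every variable on which $f_j$ depends.
\item[\rm(2)] The involutions $\varphi_i$ and $\varphi_j$ commute if and only if $f_i$ is independent of $x_j$ or $f_j$ is independent of $x_i$. In that case $f_i$ is invariant under $\varphi_j$.
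\end{itemize}
\end{lem}

\begin{proof}
If $h$ is independent of $x_k$, differentiating $h\circ\varphi_j=h$ with respect to $x_k$ gives $\bigl((\partial_jh)\circ\varphi_j\bigr)\,\partial_kf_j=0$. This proves (1).

Comparing coordinates, we see that $\varphi_i$ and $\varphi_j$ commute exactly when $f_i\circ\varphi_j=f_i$ and $f_j\circ\varphi_i=f_j$. Since $f_i$ does not depend on $x_i$, the first equality and (1) give the stated alternative. Conversely, suppose that $f_j$ is independent of $x_i$. Then $f_j\circ\varphi_i=f_j$. Extracting the coefficients of $x_i^{\pm1}$ in $\chi\circ\varphi_j=\chi$ shows that $A_i$ and $C_i$ are invariant under $\varphi_j$.
\end{proof}

The groups $G_I$ attached to distinct connected components commute and modify disjoint sets of coordinates. Hence $G$ is their direct product, and it is enough to prove (ii) for connected graphs.

\begin{lem}\label{lem:deg}
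If $d=2$ and the rational functions $f_1$ and $f_2$ both have degree $2$, then $G$ is infinite.
\end{lem}

\begin{proof}
Applying the two involutions alternately produces coordinates $u_0=y$, $u_1=x$, $u_2,\ldots$, with $u_{n+1}u_{n-1}=f(u_n)$ and $f\in\{f_1,f_2\}$. Their degrees $d_n$ as rational functions of $x$ satisfy $d_0=0$, $d_1=1$ and $d_{n+1}\geq2d_n-d_{n-1}$. So $d_n\geq n$.
\end{proof}

\subsection{Dimension two}\label{sec:dim2}

For non-negative weights, the following normal forms can be read from \cite{KY,EHR,DR}. Our proof for complex weights uses the elliptic surface of the model, as in \cite{Dui,HS}.

\begin{proposition}\label{prop:dim2}
Let $d=2$, and assume that $\varphi_1\varphi_2$ has finite order greater than $2$. Up to exchanging and inverting the variables, one of the following holds:
\begin{itemize}
\item[\rm(M)] $f_x$ and $f_y$ are monomials;
\item[\rm(Q)] $\displaystyle\chi=\frac1x\Bigl(r(1+\alpha x)y+b+\frac{\sigma(1+\alpha x)^2}{y}\Bigr)+\mu$, with $\alpha r\sigma\neq0$;
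\item[\rm(P)] $\displaystyle\chi=\sigma\,\frac{(1+\alpha x)(1+\beta y)(1+\alpha x+\beta y)}{xy}+\mu$, with $\alpha\beta\sigma\neq0$.
\end{itemize}
\end{proposition}

The parameters are rational expressions in the weights. In case (Q) we have
\begin{equation}\label{eq:fQ}
 f_x=\frac{\sigma+by+ry^2}{\sigma\alpha^2},\qquad f_y=\frac\sigma r(1+\alpha x),
\end{equation}
and we call $x$ the \emph{special} variable. In case (P) we have $f_x=(1+\beta y)/\alpha^2$ and $f_y=(1+\alpha x)/\beta^2$. After rescaling, this is the $5$-periodic recurrence $u_{n+1}u_{n-1}=1+u_n$, so $G$ has type $\mathsf I_2(5)$.

\begin{proof}
By (i), (H1) holds. By Lemma~\ref{lem:comm}, $f_x$ and $f_y$ are not constant.

\medskip\noindent\emph{The surface.} This step uses only (H1). The convex hull $P$ of $\cS$ has $0$ as its only interior lattice point, so it is a reflexive polygon. Let $Y_0$ be the smooth toric surface whose rays pass through the lattice points $u$ on the boundary of $P^\circ=\{u:\langle s,u\rangle\geq-1\text{ on }\cS\}$. These points include $\pm e_1,\pm e_2$. The function $\chi$ has a simple pole along each boundary curve $D_u$. The base points of the pencil $\{\chi=t\}$ lie on the $D_u$, and correspond to the non-zero roots of the polynomials carried by the edges of $P$. They are simple or double, because the edges have lattice length at most $2$.

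Blow up once at each simple base point and twice at each double one. We obtain a rational elliptic surface $\chi:Y\to\PP^1$, with fibre class $F=-K_Y$. The last exceptional curve over each base point is a section. The fibre at infinity is the cycle of the $D_u$. The components of a finite fibre are those of the curve $X_t=\{xy(\chi-t)=0\}\subset\PP^1\times\PP^1$, together with one exceptional curve for each double base point at which the closure of $\{\chi=t\}$ in $Y_0$ is singular.

Let $h_x,h_y$ be the classes of the fibres of $x,y:Y\to\PP^1$, and put $\delta=h_x-h_y$. Then $\delta\cdot F=0$ and $\delta^2=-2$. On the generic fibre $E$, the two involutions are $Q\mapsto h_y-Q$ and $Q\mapsto h_x-Q$. Their product is thus the translation by $\pm\delta|_E$.

\medskip\noindent\emph{A numerical condition.} We follow the computation of heights on elliptic surfaces \cite{SS}. Modulo $F$, and with the sign of the intersection form reversed, the components of a reducible fibre span an irreducible root lattice $L_t$ of type $\mathsf A$, $\mathsf D$ or $\mathsf E$. Its rank is the number of components minus one. Intersection with $\delta$ defines a vector $\delta_t$ in the dual lattice $L_t^*$. Let $c_t$ be its squared length, with $c_t=0$ for irreducible fibres. As $\delta|_E$ is torsion, $\delta$ is a rational combination of fibre components. Therefore
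\begin{equation}\label{eq:height}
 \sum_{t\in\PP^1}c_t=-\delta^2=2 .
\end{equation}
If $2\delta_t\in L_t$ for every $t$, then $2\delta$ is an integral combination of fibre components plus a multiple of $F$. This multiple is an integer because there is a section, so $(\varphi_1\varphi_2)^2=\Id$. This is excluded.

From the minimal vectors of the dual root lattices, $0<c_t\leq1$ is possible in only two ways. Either $c_t=1-1/k$ and $L_t=\mathsf A_{k-1}$, so that the fibre has $k$ components, or $c_t=1$ and $L_t=\mathsf D_n$ with $n\geq3$. If $c_t\in\{\frac12,1\}$, then $2\delta_t\in L_t$.

\medskip\noindent\emph{Finite fibres.} If $t\neq\infty$ and $c_t\neq0$, then $X_t$ has a component of bidegree $(i,j)$ with $i\neq j$. As $X_t$ has bidegree $(2,2)$, it contains a vertical or a horizontal line. A vertical line $x=x_0$ requires a common root $x_0\in\C^*$ of $A_y$ and $C_y$. Since $f_y$ is not constant, there is at most one such root, counted with multiplicity. The same holds for horizontal lines. So $X_t$ consists either of one line and a smooth curve of bidegree $(1,2)$ or $(2,1)$, or of a vertical line, a horizontal line and an irreducible curve of bidegree $(1,1)$.

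\medskip\noindent\emph{The fibre at infinity.} For a corner $\varepsilon\in\{\pm1\}^2$, let $n(\varepsilon)$ be the lattice length of the part of $\partial P^\circ$ in the quadrant containing $-\varepsilon$. If $\varepsilon\in\cS$, then $n(\varepsilon)=1$. Otherwise $n(\varepsilon)$ equals $2$ or $3$, according as $\cS$ contains both or only one of the adjacent midpoints $(\varepsilon_1,0)$ and $(0,\varepsilon_2)$. It contains at least one of them by (H1). Put
\[
 m=n(1,-1)+n(-1,1),\qquad m'=n(1,1)+n(-1,-1).
\]
Inverting $x$ if necessary, we assume $m\leq m'$. The number $\delta\cdot D_u$ is $1$ for $u=\pm e_2$, is $-1$ for $u=\pm e_1$, and is $0$ otherwise. View $L_\infty$ as the lattice of vectors of sum zero in $\Z^{m+m'}$. Then $\pm\delta_\infty$ is the orthogonal projection of a vector with $m$ entries $1$ and $m'$ entries $0$, so $c_\infty=mm'/(m+m')$. By \eqref{eq:height}, the sum $e=\sum_{t\neq\infty}c_t\geq0$ is given by the following table.
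\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccccc}
(m,m')&(2,2)&(2,3)&(2,4)&(2,5)&(2,6)&(3,3)&(3,4)&(3,5)&(3,6)&(4,4)\\\hline
e&1&4/5&2/3&4/7&1/2&1/2&2/7&1/8&0&0
\end{array}
\]
If $0<e<1$, a single finite fibre contributes, and $e=1-1/k$ where $k$ is its number of components. This rules out $(2,5)$, $(3,4)$ and $(3,5)$. For $(2,2)$, every non-zero $c_t$ equals $\frac12$ or $1$, which was excluded above. We examine the other cases up to the symmetries of the square, ignoring the step $(0,0)$.

\begin{itemize}
\item $(4,4)$. The steps are $(\pm1,0),(0,\pm1)$, or else $(\pm1,1),(0,-1)$. Then $f_x$ is constant, a contradiction.
\item $(3,3)$. The corners in $\cS$ are $(\pm1,1)$. As $C_y$ is constant, there is no vertical line. As $A_x$ and $C_x$ are affine in $y$, a horizontal line would make $f_x$ constant. This contradicts $e\neq0$.
\item $(3,6)$. The steps are $(-1,1),(1,0),(0,-1)$, and (M) holds.
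\item $(2,6)$. The steps are $(1,-1)$, $(-1,1)$, one of $(1,0),(0,1)$, and one of $(-1,0),(0,-1)$. There is a line, say vertical. Then $A_y$ and $C_y$ are binomials with a common root, while $A_x$ and $C_x$ are monomials. So (M) holds.
\item $(2,4)$ with $m'=2+2$. The polygon is a hexagon with edges of length $1$, so there is no double base point. The three components of the contributing fibre thus include both lines. The binomials $A_y,C_y$ have a common root, and so do $A_x,C_x$. So (M) holds.
\item $(2,4)$ with $m'=3+1$. The vertices of $P$ are $(1,-1),(0,1),(-1,1),(-1,-1)$. As $A_x$ is a monomial, $X_t$ consists of a vertical line $1+\alpha x=0$ and a smooth curve. The third component comes from a double base point where these two meet, necessarily on $y=0$. Hence $A_y=r(1+\alpha x)/x$ and $C_y=\sigma(1+\alpha x)^2/x$, which gives (Q).
\item $(2,3)$. The only missing corner is $(1,1)$, and only the left and bottom edges have length $2$. Five components require both lines and two double base points. Hence $xy(\chi-t)=(1+\alpha x)(1+\beta y)(\sigma+\sigma'x+\sigma''y)$, and the double roots give $\sigma'=\alpha\sigma$ and $\sigma''=\beta\sigma$. This is (P).\qedhere
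\end{itemize}
\end{proof}

\subsection{The finite components}

We repeatedly use the following remark: in a connected graph, a set of vertices that contains the neighbours of each of its elements is either empty or the whole graph.

\begin{lem}\label{lem:mono}
Assume that the graph is connected, that $\cS$ spans $\R^d$, and that $f_i$ is a monomial as a function of $x_j$ whenever $i$ and $j$ are adjacent. Then every $f_i$ is a monomial, and $G$ is an irreducible Weyl group of rank $d$, not of type $\mathsf G_2$, $\mathsf F_4$ or $\mathsf E_8$, in which the $\varphi_i$ are reflections.
\end{lem}

\begin{proof}
Write $f_i$ as the product of a monomial in the neighbours of $x_i$ and a function $c_i$ of the other variables. If $c_i$ depends on $x_j$, then $\varphi_j$ commutes with $\varphi_i$. By Lemma~\ref{lem:comm}, $c_i$ is then invariant under $\varphi_j$, and depends on all the neighbours of $x_j$. As $c_i$ does not depend on $x_i$, it is constant.

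Thus $x_i\circ\varphi_i=c_ix_ix^{-\alpha_i}$ for some $\alpha_i\in\Z^d$ with $i$th coordinate $2$. On exponents, $\varphi_i$ acts by the reflection $s\mapsto s-s_i\alpha_i$. The group $W$ generated by these reflections permutes the spanning set $\cS$, so it is finite. A $W$-invariant inner product identifies the $\alpha_i$ with non-zero multiples of the coordinate forms, so the $\alpha_i$ are linearly independent. We can therefore rescale the variables to make all the $c_i$ equal to $1$, and $G\cong W$.

The $W$-images of the coordinate forms constitute a reduced crystallographic root system. It is irreducible because the graph is connected. All its roots take values in $\{-1,0,1\}$ on any non-zero step. Moving this step into the dominant chamber shows that the highest root has a coefficient equal to $1$. This excludes $\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$, see \cite[Ch.~VI]{Bou}.
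\end{proof}

\begin{lem}\label{lem:alpha}
Assume that all the products $\varphi_i\varphi_j$ have finite order. Suppose that $C_y=\sigma(1+\alpha x)^2/x$ for two variables $x,y$, where $\sigma$ and $\alpha$ are non-zero rational functions of the other variables. Then $\alpha$ is constant.
\end{lem}

\begin{proof}
Suppose that $\alpha$ depends on $z$, and work in the slice $x,y,z$. Write $\alpha=q(z)/p(z)$ in lowest terms. By Gauss's lemma, $(p+qx)^2$ divides the polynomial $xzC_y$, which has degree at most $2$ in $x$ and in $z$. Hence $p$ and $q$ are non-proportional polynomials of degree at most $1$, and
\[
 (xyz\chi)|_{y=0}=c\,(p(z)+xq(z))^2=c\,(\hat p(x)+z\hat q(x))^2 ,
\]
where $c\neq0$ is a constant of the slice and $\hat p,\hat q$ are again non-proportional of degree at most $1$.

The function $f_x$ is the ratio of the coefficients of $x^0$ and $x^2$ in $xyz\chi$. Regard these coefficients as binary quadratic forms in $z$. At $y=0$ they become $cp^2$ and $cq^2$, so their resultant is not identically zero. Thus $f_x$ has degree $2$ in $z$. Symmetrically, $f_z$ has degree $2$ in $x$. By Lemma~\ref{lem:deg}, $\varphi_x\varphi_z$ has infinite order, a contradiction.
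\end{proof}

\begin{proposition}\label{prop:finite}
Assume {\rm(H1)}. If the graph is connected and all the products $\varphi_i\varphi_j$ have finite order, then $G$ is as in Theorem~\ref{thm:2}\,{\rm(a)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dim2} applied to slices, each edge has type (M), (Q) or (P). By Lemma~\ref{lem:alpha}, the parameters $\alpha$ and $\beta$ are constants. If an edge $\{x,y\}$ has type (P), then $f_x$ and $f_y$ involve no further variable, so $d=2$ and we are done. If all edges have type (M), Lemma~\ref{lem:mono} applies.

So assume that there is no edge of type (P), and that $\{x,y\}$ has type (Q), with special variable $x=x_1$. We shall reduce this case to Lemma~\ref{lem:mono}. Rescale $x$ so that $\alpha=1$, put $\ell=1+x$, and write
\[
 \chi=\frac{U\ell^2+V\ell}{x}+R,
\]
where $U,V,R$ are Laurent polynomials in $x_2,\ldots,x_d$. Then $A_x=U$ and $C_x=U+V$. With $r,\sigma,b$ independent of $x$ and $y$, the normal form (Q) gives
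\begin{equation}\label{eq:star}
 U=\frac\sigma y,\quad V=ry+b,\quad\frac{\partial R}{\partial y}=0,\quad
 f_x=1+\frac b\sigma y+\frac r\sigma y^2,\quad f_y=\frac\sigma r\ell .
\end{equation}

\medskip\noindent\emph{Step 1: every neighbour $z$ of $x$ satisfies \eqref{eq:star} in place of $y$, with its own $r,\sigma,b$, after inverting $z$ if necessary.}
Let $z\neq y$. Suppose that $\{x,z\}$ has type (M), or type (Q) with $z$ special. Then $f_x=c\,g(z)$, with $c$ independent of $z$ and $g\in\C(z)$ non-constant. This is impossible, since $f_x=1$ at $y=0$. So $\{x,z\}$ has type (Q) with $x$ special.

If the normal form required inverting $x$, then $C_x$ would be a monomial in $z$ and $A_x$ would not. But $A_x=\sigma/y$ is the part of $C_x$ of degree $-1$ in $y$, so this does not happen. Hence, after a possible inversion of $z$, the form (Q) holds in $(x,z)$, with $C_z=\sigma'(1+\alpha'x)^2/x$. Here $\sigma'\alpha'^2$ is the coefficient of $1/z$ in $A_x=\sigma/y$, so all the terms of $C_z$ have degree $-1$ in $y$. Therefore $C_z$ is the coefficient of $1/z$ in $\sigma\ell^2/(xy)$, and $\alpha'=1$.

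\medskip\noindent\emph{Step 2: $f_x$ depends on all of $x_2,\ldots,x_d$.}
Consider the set consisting of $x$ and of the variables on which $f_x$ depends. It contains the neighbours of $x$. If $y$ is one of them and $z\neq x$ is adjacent to $y$, then $r/\sigma$ depends on $z$, and so does $f_x$, by \eqref{eq:star}. If $f_x$ depends on a variable not adjacent to $x$, it depends on all the neighbours of that variable, by Lemma~\ref{lem:comm}. So the set is the whole graph.

It follows that $x$ is the only special variable. Indeed, for another one $x'$, Step 2 would show that $x$ and $x'$ are adjacent, and Step 1 that both are special for this edge. This contradicts the degrees in \eqref{eq:fQ}. So all the edges not containing $x$ have type (M).

\medskip\noindent\emph{Step 3: $R$ is constant.}
By Step 1, $R$ depends neither on $x$ nor on its neighbours. If $z\neq x$ is not adjacent to $x$, then $f_z$ is independent of $x$, by Step 2 and Lemma~\ref{lem:comm}. So $U,V,R$ are invariant under $\varphi_z$. If $R$ depends on $z$, it thus depends on all the neighbours of $z$. By connectedness $R$ is constant, and we may take $R=0$.

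\medskip\noindent\emph{Step 4: a monomial model.}
Consider the small-step model
\[
 \widetilde\chi=U\ell+V+\frac t\ell
\]
in the variables $\ell,x_2,\ldots,x_d$, with weights in $\C(t)$. Its steps span $\R^d$, since those of $\chi$ do. We have $\widetilde f_1=t/U$. For $j\geq2$, the identity $\chi=\frac\ell x(U\ell+V)$ shows that $\widetilde f_j=f_j$ when $\ell=1+x$. By \eqref{eq:star} and Steps 2 and 3, the new model has the same graph and satisfies the assumptions of Lemma~\ref{lem:mono}. So its group $\widetilde G$ is as in (a), and the $\widetilde f_j$ belong to the multiplicative group $\mathcal M$ of monomials in $t,\ell,x_2,\ldots,x_d$ with complex coefficients.

The substitution $t=\chi$, $\ell=1+x$ embeds $\mathcal M$ in $K^*$. Indeed, among these functions only $\chi$ has non-zero order along $x=0$, and the others are algebraically independent. The embedding intertwines $\widetilde\varphi_j$ and $\varphi_j$. This is clear for $j\geq2$, and for $j=1$ it follows from
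\[
 \ell\cdot(\ell\circ\varphi_1)=\ell\Bigl(1+\frac{U+V}{Ux}\Bigr)=\frac\chi U .
\]
The group $\widetilde G$ acts faithfully on $\mathcal M$, and $G$ acts faithfully on its image, which generates $K$. Hence $G\cong\widetilde G$ as marked groups.
\end{proof}

\subsection{The infinite components}

\begin{proposition}\label{prop:free}
Assume {\rm(H1)}. If $\varphi_1\varphi_2$ has infinite order and $3$ is adjacent to $1$ or to $2$, then $\langle\varphi_1,\varphi_2,\varphi_3\rangle$ contains a non-abelian free group.
\end{proposition}

\begin{proof}
Passing to a slice, we take $d=3$. Let $k$ be an algebraic closure of $\C(t)$, and let $X\subset(\PP^1_k)^3$ be the surface $x_1x_2x_3(\chi-t)=0$, of degree $(2,2,2)$. We first check that it is birational to a K3 surface.

Choose a birational morphism $Y\to(\PP^1)^3$ over $\C$, with $Y$ smooth and projective, such that $\chi$ is a morphism on $Y$. Its generic fibre is smooth and is the strict transform of $X$. On $(\PP^1_k)^3$, the form $\Omega/(\chi-t)$ has a simple pole along $X$ and no other zero or pole. Its order along an exceptional divisor $\nu$ of $Y$ is
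\[
 \ld(\nu)-1+\max(0,-\nu(\chi)).
\]
This is non-negative by Lemma~\ref{lem:ld}, because (H1) gives $\nu(\chi)<0$ for toric $\nu$. Hence the pair $((\PP^1_k)^3,X)$ is purely log terminal. By \cite[Thm.~5.50 and Prop.~5.51]{KM}, $X$ is normal with log terminal singularities. These are rational double points, as $X$ is a hypersurface. Moreover, $X$ is connected, $K_X=0$ and $H^1(X,\mathcal O_X)=0$. So its minimal resolution $X'$ is a K3 surface.

Birational self-maps of a projective K3 surface are automorphisms, and they act with finite kernel on the N\'eron--Severi lattice, which has hyperbolic signature \cite{Huy}. The group $G$ acts faithfully on $X'$. Thus $\theta=\varphi_1\varphi_2$ has infinite order on this lattice. It fixes the class $h$ of the fibres of $x_3$, and $h^2=0$. So $\theta$ is a parabolic isometry of the associated hyperbolic space, with fixed point $\R h$ at infinity. Likewise, $\varphi_3\theta\varphi_3$ is parabolic and fixes the class $h'$ of the fibres of $f_3/x_3$.

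Suppose that $h$ and $h'$ are proportional. Then $h\cdot h'=0$, so $f_3/x_3$ is constant on the generic fibre of $x_3$. This fibre is the genus one curve $E$ of Section~\ref{sec:dim2} for the slice $\{1,2\}$, so $f_3\in k(x_3)$. In particular $f_3$ is invariant under $\varphi_1$ and $\varphi_2$. For $j=1,2$, Lemma~\ref{lem:comm}\,(1) shows that $f_3$ is independent of $x_j$ or $f_j$ is independent of $x_3$. So $\varphi_3$ commutes with both, contrary to the assumption.

The two parabolic isometries therefore have distinct fixed points. By the ping-pong lemma, sufficiently high powers of them generate a free group of rank $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}\,{\rm(ii)} and {\rm(iii)}]
Let $I$ be a connected component. If all the products $\varphi_i\varphi_j$ with $i,j\in I$ have finite order, Proposition~\ref{prop:finite} gives (a). Otherwise (b) holds if $|I|=2$, and Proposition~\ref{prop:free} gives (c) if $|I|\geq3$.

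For (iii), adding inventories in disjoint variables preserves (H1) and multiplies the groups, so it suffices to realise each factor. The form (P) with positive parameters gives $\mathsf I_2(5)$. The model \eqref{eq:chi0} is symmetric and has $f_x=y(y+2)/(2y^2+1)$, so it gives the infinite dihedral group by Lemma~\ref{lem:deg}. The other types are given by the classical minuscule walks, see \cite{GM}. Take for $\cS$ the Weyl orbit of a minuscule weight, written in the basis of fundamental weights, with equal weights. The steps are small, span $\R^d$ and sum to zero, so (H1) holds. The $i$th simple reflection preserves $\chi$ and changes only $x_i$, so it is $\varphi_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}

\emph{Proof of {\rm(i)}.} The five steps span $\R^3$, and their combination with coefficients $1,1,1,1,2$ vanishes. So (H1) holds. The generators are
\[
 a:x\mapsto\frac{yz}x,\qquad b:y\mapsto\frac{x^2}{yz},\qquad c:z\mapsto\frac{x}{(1+y)z}.
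\]
A direct computation gives $(ac)^3=\Id$, and shows that $a'=bab$ is the map $(x,y,z)\mapsto(x/y,1/y,z)$, which commutes with $a$ and with $c$. Hence $G$ is a quotient of the group $\Gamma$ presented by \eqref{eq:G11}. This group is the amalgamated product $\Gamma_1*_{\Gamma_0}\Gamma_2$, where $\Gamma_1=\langle a,b\rangle$ is dihedral of order $8$, $\Gamma_2=\langle a,c\rangle\times\langle a'\rangle$ has order $12$, and $\Gamma_0=\langle a,a'\rangle$ has order $4$.

To exclude further relations we use an argument on denominators, in the spirit of Radin and Sadun's work on rotation groups \cite{RS}. At the fixed point $(2^{-1/3},1,2^{-2/3})$, the Jacobian matrices in logarithmic coordinates are
\[
 J(a)=\begin{pmatrix}-1&1&1\\0&1&0\\0&0&1\end{pmatrix},\quad
 J(b)=\begin{pmatrix}1&0&0\\2&-1&-1\\0&0&1\end{pmatrix},\quad
 J(c)=\begin{pmatrix}1&0&0\\0&1&0\\1&-\frac12&-1\end{pmatrix}.
\]
It suffices to show that $J$ is injective on $\Gamma$. It is injective on $\Gamma_1$ and $\Gamma_2$, because $J(a)$ commutes with neither $J(b)$ nor $J(c)$, and because $J(a')$ changes the second coordinate while $J(a)$ and $J(c)$ do not.

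By the normal form in amalgamated products \cite{Ser}, an element not conjugate into a factor is conjugate to $g=g_0\,r_1b\,r_2b\cdots r_nb$, with $n\geq1$, $g_0\in\Gamma_0$ and $r_j\in\{ac,ca\}$. The matrices $2J(r_j)$ are integral, and modulo $2$ we have
\[
 2J(ac)\equiv(e_1+e_3)e_2^{\top},\qquad 2J(ca)\equiv e_3e_2^{\top},\qquad e_2^{\top}J(b)\equiv(0,1,1).
\]
The row $(0,1,1)$ takes the value $1$ on both $e_3$ and $e_1+e_3$. So $2^nJ(r_1b\cdots r_nb)$ is non-zero modulo $2$. As $J(g_0)\in GL_3(\Z)$, the matrix $J(g)$ is not integral, and in particular is not the identity. Hence $G=\Gamma$.

Every finite subgroup of $\Gamma$ is conjugate into a factor \cite{Ser}. Since neither of $8$ and $12$ divides the other, $\Gamma_1$ and $\Gamma_2$ are maximal finite subgroups. In a Coxeter group, maximal finite subgroups are parabolic, and the intersection of two parabolic subgroups is parabolic in each of them \cite{Dav}. If $\Gamma$ were a Coxeter group, then $\Gamma_1$, being non-abelian of order $8$, would be parabolic of type $\mathsf B_2$. Its proper parabolic subgroups would have order at most $2$. But $\Gamma_1\cap\Gamma_2=\Gamma_0$ has order $4$. \qed

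\medskip\noindent\emph{Proof of {\rm(ii)}.} The steps lie in the plane $s_1=s_3$, so (H1) fails. Put $u=xz$, and let $\psi_1:u\mapsto f(y)/u$ and $\psi_2$ be the involutions of $\chi_0(u,y)$. The generators of $G$ commute with the scalings $(x,y,z)\mapsto(\lambda x,y,z/\lambda)$, and they induce $\psi_1,\psi_2,\psi_1$ on $(u,y)$. The kernel of $G\to\langle\psi_1,\psi_2\rangle$ therefore consists of such scalings with $\lambda\in\C(u,y)^*$. It is abelian, so $G$ is solvable.

This kernel contains $\varphi_3\varphi_1$, for which $\lambda=\rho:=f(y)/u^2$. By conjugation, it contains the scalings by $\rho_n=\rho\circ(\psi_1\psi_2)^n$ for all $n\in\Z$. On the generic fibre $E$ of $\chi_0$, the function $\rho$ is not constant, since $\rho\circ\psi_1=1/\rho\neq\rho$. Moreover, $\psi_1\psi_2$ is a translation of infinite order on $E$. So the zeros of the $\rho_n$ form an infinite set, and the kernel is not finitely generated.

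In a finitely generated virtually abelian group, every subgroup is finitely generated. By a theorem of Mal'cev, so is every abelian subgroup of $GL_N(\Z)$, see \cite[Ch.~2]{Seg}. The remaining assertions follow. \qed

\end{document}
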